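\documentclass[11pt]{amsart}
\usepackage[left=2cm,top=2cm,right=3cm,nofoot]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\dd}{{\bf d}}
\newcommand{\oo}{{\bf 0}}
\newcommand{\ee}{{\bf e}}

\begin{document}
\title[Optimal multiplicity for Yamabe type equations]{Optimal multiplicity for Yamabe type equations with arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an isoparametric function on a closed Riemannian manifold $(M^n,g)$. For every $q>1$ we find the best lower bound for the number of non-constant positive solutions of $-\Delta_g u+\lambda u=\lambda u^q$ which are constant on the level sets of $f$, in terms of the number $k$ of bifurcation values below $\lambda$. The bound is $2k$, $2k-1$, $\max\{2k-3,0\}$, $k$, $k-1$ or $\lfloor k/2\rfloor$, depending only on $q$ and on the codimensions of the focal submanifolds. For each $k$ it is attained by a metric conformal to $g$. In particular the number of solutions tends to infinity with $\lambda$ for all exponents.
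\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq3$. This article is about the number of positive solutions of the {\it Yamabe type} equation
\begin{equation}\label{equation}
-\Delta_g u+\lambda u=\lambda u^q,\qquad \lambda>0,\quad q>1 .
\end{equation}
Write $p_m=\frac{m+2}{m-2}$ for $m\geq3$, and $p_1=p_2=\infty$. If $g$ has constant scalar curvature $s_g>0$, $q=p_n$ and $\lambda=\frac{n-2}{4(n-1)}s_g$, then (\ref{equation}) is the Yamabe equation: it says that $u^{4/(n-2)}g$ also has scalar curvature $s_g$.

We suppose that $M$ carries an {\it isoparametric} function, that is, a non-constant smooth $f:M\to[f_0,f_1]$, onto, with $|\nabla f|^2=b(f)$ and $\Delta f=a(f)$ for smooth $a,b$. The {\it focal submanifolds} are $M_1=f^{-1}(f_0)$ and $M_2=f^{-1}(f_1)$, and we denote their codimensions by $m_1,m_2$. The function $f$ is {\it proper} if $m_1,m_2\geq2$, but we will not need this. A function is {\it $f$-invariant} if it is constant on each level set of $f$. Let $0<\mu_1<\mu_2<\cdots$ be the positive eigenvalues of $-\Delta_g$ on $f$-invariant functions. Invariant solutions bifurcate from the constant solution $1$ at the values
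$$\lambda_k=\frac{\mu_k}{q-1}.$$

A. Betancourt de la Parra, J. Julio-Batalla and J. Petean \cite[Theorem 1.3]{BJP} proved that if $f$ is proper and
$$q<p_f:=\min\{p_{m_1},p_{m_2}\},$$
then for $\lambda>\lambda_k$ there are at least $k$ non-constant positive $f$-invariant solutions. This extended results on spheres by Q. Jin, YY. Li and H. Xu \cite{JLX} and by G. Henry and J. Petean \cite{HP}. The condition $q<p_f$ provides the compactness used in their global bifurcation argument. We remove this condition, and we determine the optimal number of solutions for each $q$.

\vspace{.3cm}

The answer depends on how $q$ compares with the critical exponent of each codimension separately.

\begin{definition}
The focal submanifold $M_i$ is {\rm subcritical} if $q<p_{m_i}$. It is {\rm borderline} if $q=p_{m_i}$ and $m_i\in\{3,4,5\}$. In all other cases it is {\rm obstructed}. We call this the {\rm class} of $M_i$.
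\end{definition}

The {\it type} of a non-constant positive $f$-invariant solution $u$ is the triple $(j,\sigma_1,\sigma_2)$, where $j$ is the number of level sets of $f$ on which $u=1$ and $\sigma_i$ is the sign of $u-1$ on $M_i$. One always has $j\geq1$ and $\sigma_1\sigma_2=(-1)^j$, so there are two possible types for each $j$. A type is {\it admissible} if
\begin{itemize}
\item[(a)] $\sigma_i=-$ whenever $M_i$ is obstructed, and
\item[(b)] $j$ is greater than the number of borderline $M_i$ with $\sigma_i=+$.
\end{itemize}
Let $N(k)$ be the number of admissible types with $j\leq k$. For $k\geq1$ its values are:
$$
\begin{array}{l|ccc}
N(k)&\text{subcritical}&\text{borderline}&\text{obstructed}\\ \hline
\text{subcritical}&2k&2k-1&k\\
\text{borderline}&2k-1&\max\{2k-3,0\}&k-1\\
\text{obstructed}&k&k-1&\lfloor k/2\rfloor
\end{array}
$$

\begin{theorem}\label{existence}
Let $f$ be an isoparametric function on $(M,g)$ and let $q>1$. If $(j,\sigma_1,\sigma_2)$ is admissible and $\lambda>\lambda_j$, then (\ref{equation}) has a positive $f$-invariant solution of this type. Hence for $\lambda>\lambda_k$ there are at least $N(k)\geq\lfloor k/2\rfloor$ non-constant positive $f$-invariant solutions.
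\end{theorem}

No entry of the table can be increased, for any $M$, $f$, $q$ or $k$:

\begin{theorem}\label{optimal}
Let $f$ be an isoparametric function on $(M,g)$, and let $q>1$, $k\geq1$. There is a metric $\tilde g$ conformal to $g$, for which $f$ is isoparametric, and a value $\lambda\in(\lambda_k(\tilde g),\lambda_{k+1}(\tilde g))$, such that equation (\ref{equation}) on $(M,\tilde g)$ has exactly $N(k)$ non-constant positive $f$-invariant solutions.
\end{theorem}

So in the range $q<p_f$ of \cite{BJP} the optimal bound is $2k$. The bound $k$ holds for all metrics and all $k$ precisely when $q<\max\{p_{m_1},p_{m_2}\}$. The next result shows that, for every metric, the admissible types are the only ones which persist as $\lambda\to\infty$.

\begin{theorem}\label{large}
Let $f$ be an isoparametric function on $(M,g)$, and let $q>1$, $\epsilon>0$. There is $\Lambda>0$ such that if (\ref{equation}) has a positive $f$-invariant solution of a non-admissible type $(j,\sigma_1,\sigma_2)$, then $\lambda\leq\max\{\Lambda,(1+\epsilon)\lambda_j\}$.
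\end{theorem}

\vspace{.3cm}

The closest earlier results beyond the subcritical range concern radial functions. For the Neumann problem in a Euclidean ball, D. Bonheure, C. Grumiau and C. Troestler \cite{BGT} found $k$ radial solutions for every $q$ and $2k$ for subcritical $q$, using the fact that solutions with $u(0)<1$ are bounded a priori. Y. Miyamoto \cite{Miyamoto} described the branches with $u(0)>1$ for supercritical $q$. At the critical exponent the influence of the dimension goes back to \cite{AY}, and J. Wei and S. Yan \cite{WY} constructed solutions with a bubble at the center and a boundary layer in dimensions $3,4,5$. This is the phenomenon behind our borderline class. Layered radial solutions in the spherical setting were found by H. Brezis and L. Peletier \cite{BP} for $n=3$, $q=5$, and by C. Bandle and J. Wei \cite{BW} for any $q$ and large $\lambda$.

We prove Theorem \ref{existence} by shooting from both focal submanifolds and comparing angles. This method was used by J. C. Fern\'andez and J. Petean \cite{FP} for nodal solutions, and by Henry and Petean \cite{HP2} for the Allen--Cahn equation. For recent global bifurcation results on nodal solutions, under a compact embedding hypothesis, see \cite{Stefaniak}.

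\vspace{.3cm}

Let us give some applications. The eigenvalues needed are computed in \cite[Sections 1 and 7]{BJP}. A focal submanifold of codimension $2$ is subcritical for every $q$. This happens for the action of $O(3)\times O(2)$ on $\mathbb S^4$, which was treated in \cite{BJP} for $q<5$, and for the action of $U(d)$ on ${\bf CP}^d$, which was treated for $q<p_{2d}$.

\begin{corollary}
Let $\lambda>\frac{2k(2k+3)}{q-1}$. On the round $\mathbb S^4$ the number of non-constant positive $O(3)\times O(2)$-invariant solutions of (\ref{equation}) is at least $2k$ if $q<5$, at least $2k-1$ if $q=5$, and at least $k$ if $q>5$.
\end{corollary}

\begin{corollary}
Let $d\geq2$, $q>1$ and $\lambda>\frac{4k(k+d)}{q-1}$. On $({\bf CP}^d,g_{FS})$ equation (\ref{equation}) has at least $k$ non-constant positive $U(d)$-invariant solutions.
\end{corollary}

Taking $q=p_n$ we obtain a result for the Yamabe equation which allows the focal submanifolds to be points.

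\begin{corollary}
Suppose that $g$ has constant scalar curvature $s_g>(n-1)\mu_k$. The number of non-constant positive $f$-invariant solutions of the Yamabe equation is at least $2k$ if both focal submanifolds have positive dimension, at least $k$ if one of them does, and at least $\lfloor k/2\rfloor$ in any case.
\end{corollary}

{\bf Questions}: Theorems \ref{optimal} and \ref{large} say nothing about solutions which are not $f$-invariant. Can such solutions restore the bound $k$ when neither focal submanifold is subcritical? Does the number of solutions tend to infinity with $\lambda$, for every $q>1$, on a manifold with no isoparametric function? We do not settle these questions.

\vspace{.3cm}

Section 2 sets up the ordinary differential equation, and Section 3 collects estimates near a focal submanifold. Theorems \ref{existence}, \ref{optimal} and \ref{large} are proved in Sections 4, 5 and 6, respectively.

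\section{The equation for $f$-invariant functions}

We use the following facts from \cite{Wang} (see also \cite{GeTang}). The function $b$ is positive on $(f_0,f_1)$, and $b'(f_0)>0>b'(f_1)$. The $M_i$ are smooth submanifolds, and the regular level sets are tubes around each of them.

Let $\dd$ be the distance to $M_1$ and $t^*$ the distance between $M_1$ and $M_2$. Then $f=\varphi\circ\dd$ with $\varphi'=\sqrt{b(\varphi)}$. Since $\varphi''=b'(\varphi)/2$, the function $\varphi$ is smooth and even about $0$ and about $t^*$, with $\varphi''\neq0$ at these points. On $M_1$ we have $a(f_0)=\Delta f=m_1\varphi''(0)$. In particular all components of $M_1$ have the same codimension, and likewise for $M_2$. Away from the focal submanifolds $\Delta\dd=h\circ\dd$, where $h=(a(\varphi)-\varphi'')/\varphi'$. It follows that $h_1(t)=h(t)$ and $h_2(t)=-h(t^*-t)$ satisfy
\begin{equation}\label{h}
h_i(t)=\frac{m_i-1}{t}+t\,\eta_i(t),\qquad\text{with $\eta_i$ smooth and even near $0$.}
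\end{equation}
The volume $A(t)$ of $\dd^{-1}(t)$ satisfies $A'=hA$, and it is comparable to $t^{m_1-1}$ on $(0,t^*/2]$.

For $u\in\re$ put $u_+=\max\{u,0\}$ and
$$F(u)=u_+^q-u,\qquad G(u)=\int_0^uF,\qquad Q(u)=\frac{F(u)}{u-1},\qquad Q(1)=q-1 .$$
The function $F$ is convex and $C^1$. So $Q$ is continuous and nondecreasing, and it is positive on $(0,\infty)$. Consider the equation
\begin{equation}\label{ODE}
\phi''+h\phi'+\lambda F(\phi)=0 .
\end{equation}
A solution is {\it global} if $\phi\in C^2[0,t^*]$ and $\phi'(0)=\phi'(t^*)=0$. Using Fermi coordinates as in \cite[Section 2]{BJP}, the positive $f$-invariant solutions of (\ref{equation}) are the functions $\phi\circ\dd$ with $\phi$ a positive global solution.

Our analysis of (\ref{ODE}) uses only that $h$ is smooth and satisfies (\ref{h}). We state results for $M_1$, writing $m=m_1$ and $\eta=\eta_1$. They apply to $M_2$ after the change of variable $t\mapsto t^*-t$.

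For $\alpha\in\re$ let $\phi_\alpha$ be the solution with $\phi_\alpha(0)=\alpha$, $\phi_\alpha'(0)=0$. It is obtained by a contraction argument from
\begin{equation}\label{integral}
A(t)\phi_\alpha'(t)=-\lambda\int_0^tA\,F(\phi_\alpha),
\end{equation}
and its dependence on $\alpha$ is $C^1$. It exists on all of $[0,t^*)$, because $E=\frac12\phi'^2+\lambda G(\phi)+\lambda\phi^2$ satisfies $|E'|\leq CE$ on compact subintervals of $(0,t^*)$.

\begin{lemma}\label{positive}
If a solution $\phi\not\equiv0$ has $\phi(t_0)\leq0$ and $\phi'(t_0)\leq0$, then $\phi<0$ and $\phi'<0$ on $(t_0,t^*)$. A global solution is either positive or identically zero.
\end{lemma}

\begin{proof}
The first claim holds since $(A\phi')'=\lambda A\phi$ wherever $\phi\leq0$. For the second, apply the first at a minimum point, reversing $t$ if this point is $t^*$.
\end{proof}

The function $\psi_\alpha=(\phi_\alpha-1)/(\alpha-1)$ solves
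$$\psi''+h\psi'+\lambda Q(\phi_\alpha)\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0 .$$
This problem also defines $\psi_1$, and $\psi_\alpha$ is continuous in $\alpha$. The {\it angle} of $\psi_\alpha$ is the continuous argument of the nonzero vector $(\psi_\alpha,-\psi_\alpha')$ which vanishes at $t=0$. Its derivative equals $1$ at each zero of $\psi_\alpha$, so it crosses the odd multiples of $\pi/2$ only upwards.

Let $\theta_1(\alpha)$ be the angle at $t^*/2$, and let $\rho_1(\alpha)$ be the length of $(\phi_\alpha-1,\phi_\alpha')(t^*/2)$. Thus $\rho_1(\alpha)=0$ only for $\alpha=1$. Define $\theta_2,\rho_2$ in the same way using $h_2$.

By Sturm's theory, the {\it total angle} $\Theta=\theta_1(1)+\theta_2(1)$ increases strictly from $0$ to $\infty$ with $\lambda$. It is a multiple of $\pi$ exactly when $\lambda(q-1)$ is an eigenvalue. Therefore
\begin{equation}\label{index}
\lambda\in(\lambda_k,\lambda_{k+1})\iff\Theta\in(k\pi,(k+1)\pi),\qquad\quad\lambda>\lambda_j\iff\Theta>j\pi .
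\end{equation}
The same is true if the two angles are evaluated at any other common interior point.

\section{Auxiliary results}

We first fix $\lambda$ and let $\alpha\to+\infty$. Put $\varepsilon=\alpha^{-(q-1)/2}$ and $U_\alpha(r)=\alpha^{-1}\phi_\alpha(\varepsilon r)$. Then
\begin{equation}\label{rescaled}
U_\alpha''+\frac{m-1}{r}U_\alpha'+\lambda(U_\alpha)_+^q=\varepsilon^2\big(\lambda U_\alpha-r\eta(\varepsilon r)U_\alpha'\big).
\end{equation}
So $U_\alpha$ converges in $C^1_{loc}[0,\infty)$ to the solution of
\begin{equation}\label{LE}
U''+\frac{m-1}{r}U'+\lambda U_+^q=0,\qquad U(0)=1,\quad U'(0)=0 ,
\end{equation}
which has $U'<0$ for $r>0$. If $q<p_m$, then $U$ takes negative values. For $m\leq2$ this holds because $r^{m-1}U'$ is negative and nonincreasing. For $m\geq3$ it is the classical fact that $-\Delta U=U^q$ has no positive solution on $\re^m$ (see \cite{GS}).

\begin{lemma}\label{sub}
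If $M_1$ is subcritical, then $\rho_1(\alpha)\to\infty$ as $\alpha\to+\infty$, and $\theta_1(\alpha)<\pi$ for large $\alpha$.
\end{lemma}

\begin{proof}
Fix $R$ with $U(R)<0$ and let $\alpha$ be large. By (\ref{integral}), $\phi_\alpha'<0$ as long as $\phi_\alpha>1$. Together with the convergence of $U_\alpha$ this gives $\phi_\alpha'<0$ on $(0,\varepsilon R]$ and $\phi_\alpha(\varepsilon R)\leq\alpha U(R)/2$. By Lemma \ref{positive}, $\phi_\alpha'<0$ on $(0,t^*)$. Both claims follow.
\end{proof}

When $m\geq3$ we write $\nu=(m-2)/2$.

\begin{lemma}\label{border}
If $M_1$ is borderline, then $(\rho_1(\alpha),\theta_1(\alpha))\to(1,\pi)$ as $\alpha\to+\infty$.
\end{lemma}

\begin{proof}
Here $q-1=2/\nu$, $1/\alpha=\varepsilon^\nu$, and $U=(1+cr^2)^{-\nu}$ with $c=\lambda/(m(m-2))$. Let $z=U_\alpha-U$ and $Z=|z|+r|z'|$, for $0\leq r\leq R=t^*/(2\varepsilon)$. By (\ref{rescaled}) and the bound $r|U'|\leq CU$,
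$$z''+\frac{m-1}{r}z'=H,\qquad |H|\leq C\big(U^{q-1}+Z^{q-1}+\varepsilon^2\big)Z+C\varepsilon^2U .$$
Integrating twice from $z(0)=z'(0)=0$ gives $Z(r)\leq2\int_0^rs|H(s)|\,ds$.

As long as $Z\leq\varepsilon^\nu$ we have $Z^{q-1}\leq\varepsilon^2$. The integral $\int_0^Rs(U^{q-1}+2\varepsilon^2)\,ds$ is bounded independently of $\varepsilon$. So Gronwall's inequality gives
$$Z\leq C\varepsilon^2\int_0^RsU(s)\,ds .$$
The right side is $O(\varepsilon)$, $O(\varepsilon^2|\log\varepsilon|)$, $O(\varepsilon^2)$ for $m=3,4,5$ respectively. In each case it is $o(\varepsilon^\nu)$. By continuity the estimate therefore holds on all of $[0,R]$.

In other words, with $W(t)=\alpha U(t/\varepsilon)$,
$$|\phi_\alpha-W|+t|\phi_\alpha'-W'|\to0\quad\text{uniformly on }[0,t^*/2].$$
In particular $(\phi_\alpha,\phi_\alpha')(t^*/2)\to(0,0)$. At a point $t\leq t^*/2$ where $\phi_\alpha=1$ we have $W\to1$. Hence $t/\varepsilon\to\infty$ and $tW'\to-2\nu$, so that $\phi_\alpha'(t)<0$. Thus $\phi_\alpha-1$ has exactly one zero in $[0,t^*/2]$. It follows that $\theta_1(\alpha)\in(\pi/2,3\pi/2)$, and then that $\theta_1(\alpha)\to\pi$.
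\end{proof}

Next let $m\geq3$ and $c\geq0$. The following function will appear in our Pohozaev identities:
$$\Psi_c(u)=\nu(u-c)F(u)-m\big(G(u)-G(c)\big).$$
It satisfies $\Psi_c(c)=0$ and, for $u\geq0$,
$$\Psi_c'(u)=\kappa u^q+2u-\nu c\,(qu^{q-1}-1),\qquad\kappa=\nu(q+1)-m .$$
If $q=p_m$, then $\kappa=0$ and $\Psi_0(u)=u^2$.

\begin{lemma}\label{Psi}
If $M_1$ is obstructed, there are $c\in(0,1)$ and $C>0$ such that
$$\Psi_c(u)\geq\tfrac12(u-c)^2\quad\text{for }u\geq c,\qquad\Psi_1(u)\geq-C(u-1)^2\quad\text{for }u\geq1 .$$
\end{lemma}

\begin{proof}
Being obstructed means that either $\kappa>0$, or $\kappa=0$ and $q\leq2$. In both cases $qu^{q-1}-1\leq C(\kappa u^q+u)$ on $[0,\infty)$. So $\Psi_c'(u)\geq u$ if $c$ is small. Also $\Psi_1'(1)=0$, and in both cases $\Psi_1'(u)\geq-Cu$ for large $u$.
\end{proof}

The constants in the next two lemmas are independent of $\lambda$ and $\alpha$.

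\begin{lemma}\label{sturm}
There is $C_0$ with the following property. If $\alpha\neq1$, $0<t\leq t^*/2$, $J\geq1$ is an integer and $\lambda t^2Q(\phi_\alpha)\geq C_0J^2$ on $[t/2,t]$, then $\phi_\alpha-1$ has at least $J$ zeros in $(t/2,t)$.
\end{lemma}

\begin{proof}
The function $y=\sqrt A\,(\phi_\alpha-1)$ solves
\begin{equation}\label{liouville}
y''+\big(\lambda Q(\phi_\alpha)-h'/2-h^2/4\big)y=0,
\end{equation}
and $|h'|+h^2\leq C/t^2$ on $[t/2,t]$. Apply Sturm's comparison theorem.
\end{proof}

\begin{lemma}\label{pohozaev}
Let $m\geq3$, $0\leq c<1<\alpha$ and $0<\tau\leq t^*/2$. Suppose that $\phi=\phi_\alpha$ is nonincreasing on $[0,\tau]$ and $\phi(\tau)\geq c$. Put $v=\phi-c$ and
$$P=t^m\Big(\tfrac12v'^2+\lambda\big(G(\phi)-G(c)\big)\Big)+\nu t^{m-1}vv' .$$
Then, for a constant $C_1$ depending only on $h$,
$$P(\tau)+\lambda\int_0^\tau t^{m-1}\Psi_c(\phi)\,dt\leq C_1\int_0^\tau t^{m-1}v^2\,dt .$$
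\end{lemma}

\begin{proof}
Differentiation gives
$$P'=-t^{m-1}\big[\lambda\Psi_c(\phi)+\eta\,tv'(tv'+\nu v)\big].$$
So it suffices to prove that $\int_0^\tau t^2Av'^2\leq C\int_0^\tau Av^2$.

If $t\leq\tau$ and $\phi(t)>1$, then $\phi-1$ has no zero in $[t/2,t]$ and $Q(\phi)\geq Q(\phi(t))$ there. Lemma \ref{sturm} gives $\lambda t^2Q(\phi(t))\leq C_0$. If $\phi(t)\leq1$, then $F(\phi(t))\leq0$. In both cases $\lambda t^2F(\phi)\leq C_0v$. Now integrate the identity
$$(t^2Avv')'=t^2Av'^2+2tAvv'-\lambda t^2AvF(\phi)$$
and use $vv'(\tau)\leq0$. We get
$$\int_0^\tau t^2Av'^2\leq C_0\int_0^\tau Av^2+2\int_0^\tau tAv|v'|,$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Existence of solutions}

The idea is to continue each shooting curve until it escapes to infinity, using solutions that take negative values. Lemma \ref{positive} then shows that no false solutions have been introduced.

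\begin{proof}[Proof of Theorem \ref{existence}]
Fix an admissible type $(j,\sigma_1,\sigma_2)$ and $\lambda>\lambda_j$. Note that $(\rho_i(0),\theta_i(0))=(1,0)$. For $\alpha<0$, Lemma \ref{positive} gives $\rho_i(\alpha)>1+|\alpha|$ and $\theta_i(\alpha)\in(-\pi/2,0)$. We define a path $c_i$ in the half-plane $\{(\rho,\theta):\rho\geq0\}$ as follows.
\begin{itemize}
\item If $\sigma_i=-$, it is $(\rho_i(\alpha),\theta_i(\alpha))$ with $\alpha$ going from $1$ to $-\infty$.
\item If $\sigma_i=+$ and $M_i$ is subcritical, it is $(\rho_i(\alpha),\theta_i(\alpha))$ with $\alpha$ going from $1$ to $+\infty$.
\item If $\sigma_i=+$ and $M_i$ is borderline, we first let $\alpha$ go from $1$ to $+\infty$. By Lemma \ref{border} this path tends to $(1,\pi)$. We append to it the path $(\rho_i(\alpha),\theta_i(\alpha)+\pi)$, with $\alpha$ going from $0$ to $-\infty$.
\end{itemize}
By condition (a) there are no other cases. Each point $(\rho,\theta)$ of $c_i$ corresponds to a solution $\phi^i$ starting at $M_i$ which satisfies, in its own variable,
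\begin{equation}\label{data}
\big(\phi^i-1,-(\phi^i)'\big)(t^*/2)=\sigma_i\,\rho\,(\cos\theta,\sin\theta).
\end{equation}

The path $c_i$ starts at $(0,\theta_i(1))$, does not return to $\rho=0$, and has $\rho\to\infty$. Where $\rho$ is large it satisfies $\theta<0$ if $\sigma_i=-$, and $\theta<\pi$ if $\sigma_i=+$ (Lemma \ref{sub} covers the subcritical case). Stop both paths when they first reach $\rho=R$, with $R$ large. The number of plus signs among $\sigma_1,\sigma_2$ is at most $j$, so the final angles add up to less than $j\pi$. By (\ref{index}) the initial angles add up to more than $j\pi$.

Hence $c_1$ and the image of $c_2$ under $\theta\mapsto j\pi-\theta$ both cross the strip $[0,R]\times\re$, with their endpoints in opposite orders on its two sides. So they meet. That is, there are points $(\rho,\vartheta_1)$ on $c_1$ and $(\rho,\vartheta_2)$ on $c_2$ with $\rho>0$ and $\vartheta_1+\vartheta_2=j\pi$. By (\ref{data}) and $\sigma_1\sigma_2=(-1)^j$, the functions $\phi^1(t)$ and $\phi^2(t^*-t)$ agree to first order at $t^*/2$. They define a global solution $\phi\not\equiv1$.

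Suppose that $\phi\equiv0$. Then both points correspond to $\alpha=0$. So either $\sigma_i=-$ and $\vartheta_i=0$, or $\sigma_i=+$, $M_i$ is borderline and $\vartheta_i=\pi$. Then $j$ equals the number of borderline $M_i$ with $\sigma_i=+$, contradicting (b).

By Lemma \ref{positive}, $\phi$ is therefore positive. In particular neither point lies on an appended piece, and $\phi-1$ has sign $\sigma_i$ at the $i$-th endpoint. The angle of $(\phi-1)/(\phi(0)-1)$ goes from $0$ at $t=0$ to $\vartheta_1+\vartheta_2=j\pi$ at $t=t^*$. So $\phi-1$ has exactly $j$ zeros.
\end{proof}

\section{Metrics with the least number of solutions}

The metrics of Theorem \ref{optimal} will be modelled on a cylinder closed by two caps. We begin by showing that a conformal change can produce essentially any function $h$.

\begin{lemma}\label{conformal}
Let $\tilde h$ be a smooth function on an interval $(0,\tilde t^*)$ which satisfies (\ref{h}) with the same $m_1,m_2$ as $h$. If $m_1=m_2=n$, assume also that $\tilde h(\tilde t^*-t)=-\tilde h(t)$. Then there is a metric $\tilde g$ conformal to $g$ for which $f$ is isoparametric and the function $h$ of Section 2 is $\tilde h$.
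\end{lemma}

\begin{proof}
Take $\tilde A>0$ with $\tilde A'=\tilde h\tilde A$, and let $s,\tilde s$ be primitives of $A^{-1/(n-1)}$ and $\tilde A^{-1/(n-1)}$. They are bounded near the $i$-th endpoint if and only if $m_i<n$. We multiply $\tilde A$ by a constant and add a constant to $\tilde s$ so that two conditions hold: $s$ and $\tilde s$ have the same range, and $A$ and $\tilde A$ have the same leading coefficient at any endpoint with $m_i=n$. This is possible also when $m_1=m_2=n$. Indeed, then $M_1,M_2$ are points, so $A$ has equal leading coefficients at its two ends, and so does $\tilde A$ by symmetry.

Let $\tau=\tilde s^{-1}\circ s$, so that $\tau'^{\,n-1}A=\tilde A\circ\tau$. Near $0$, (\ref{h}) gives
$$s=s(0)+S^{(n-m_1)/(n-1)}\quad\text{if }m_1<n,\qquad s=c\log S\quad\text{if }m_1=n,$$
where $S$ is smooth and odd with $S'(0)>0$. The same formulas hold for $\tilde s$, with the same constants and a function $\tilde S$. Thus $\tau=\tilde S^{-1}\circ S$ is smooth and odd near $0$, with $\tau'(0)>0$. The same argument applies at $t^*$.

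Hence $\tau'\circ\dd$ is a smooth positive function of $f$, and $f$ is isoparametric for $\tilde g=(\tau'\circ\dd)^2g$. For this metric the distance to $M_1$ is $\tau\circ\dd$, and the level sets have volume $\tau'^{\,n-1}A=\tilde A\circ\tau$.
\end{proof}

In the obstructed case the cap will be a large hyperbolic ball.

\begin{lemma}\label{hyperbolic}
Let $m,q$ be as in the obstructed case, and let $h(t)=(m-1)\coth t$ on $(0,\infty)$. If $\lambda$ is small enough, then:
\begin{itemize}
\item[(i)] $\partial_\alpha\phi_\alpha(t)>0$ for $0\leq\alpha\leq1$ and $t\geq0$;
\item[(ii)] for $\alpha>1$ we have $\phi_\alpha>1$ and $|\phi_\alpha'(t)|\leq C(t)(\phi_\alpha(t)-1)$, with $C(t)$ independent of $\alpha$;
\item[(iii)] $\phi_\alpha(t)\to1$ as $t\to\infty$, uniformly in $\alpha>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\sinh^{m-1}t$ and $B=\int_0^tA$. Since $h$ decreases, $A=\int_0^tAh\geq hB$, so $B/A\leq\frac12\tanh t$. If $v(\tau)=0$, then $\int_0^\tau Av^2=-2\int_0^\tau Bvv'$, and therefore
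\begin{equation}\label{hardy}
\int_0^\tau Av^2\leq\int_0^\tau A\tanh^2t\;v'^2 .
\end{equation}

Let $\lambda(q-1)<1$. By (\ref{hardy}), a solution of $(A\psi')'+\lambda AV\psi=0$ with $\psi(0)=1$, $\psi'(0)=0$ cannot vanish at $\tau$ if $V\leq q-1$ on $[0,\tau]$. Applied at a first zero of $\psi_\alpha$, with $V=Q(\phi_\alpha)$, this shows that $\phi_\alpha\leq1$ for $\alpha\leq1$. Applied to $\partial_\alpha\phi_\alpha$, with $V=F'(\phi_\alpha)$, it gives (i).

Now let $\alpha>1$, $\phi=\phi_\alpha$, $v=\phi-1$, and
$$\tilde P=mB\Big(\tfrac12v'^2+\lambda\big(G(\phi)-G(1)\big)\Big)+\nu Avv' .$$
Then $\tilde P'=-A\,[Yv'^2+\lambda\Psi_1(\phi)]$, where
$$Y=\frac{mBh}{A}-(m-1)=\frac{m(m-1)}{\sinh^mt}\int_0^tA(s)(\cosh t-\cosh s)\,ds .$$
The function $Y$ is positive, behaves like $\frac{m-1}{m+2}t^2$ at $0$, and tends to $1$ at infinity. So $Y\geq c_0\tanh^2t$ for some $c_0>0$. If $v$ had a first zero $\tau$, then (\ref{hardy}) and Lemma \ref{Psi} would give
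$$0<\tilde P(\tau)\leq(C\lambda-c_0)\int_0^\tau Av^2,$$
which is false for small $\lambda$. Hence $v>0$.

It follows that $A|v'|=-Av'$ is increasing, so $v(t)\geq A(t)|v'(t)|\int_t^{t+1}A^{-1}$. This proves (ii). Finally, (\ref{integral}) gives $-\phi'\geq\lambda(B/A)F(\phi)$, and so
$$\int_{\phi(t)}^\infty\frac{du}{F(u)}\geq\lambda\int_0^t\frac BA\longrightarrow\infty .$$
Since $1/F$ is integrable at infinity, this proves (iii).
\end{proof}

\subsection{Caps and model curves}

For the rest of this section we fix
$$\lambda=\frac{2}{q-1}\Big(\frac{2}{q-1}+1\Big),\qquad\omega=\sqrt{\lambda(q-1)} .$$
A {\it cap} is a smooth function on an interval $(0,T]$ which has the form (\ref{h}) near $0$ and vanishes near $T$. Its {\it curve} $\Gamma$ is given by the injective map $\alpha\mapsto(\phi_\alpha(T),\phi_\alpha'(T))$, $\alpha>0$. Its {\it angle} is the angle of $\psi_1$ at $T$.

Two caps $h_1,h_2$ and a length $L>0$ define a function $h$ on $(0,t^*)$, with $t^*=T_1+L+T_2$. It equals $h_1(t)$ on $(0,T_1]$, zero on $[T_1,T_1+L]$, and $-h_2(t^*-t)$ on the rest. On the middle interval (\ref{ODE}) becomes
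\begin{equation}\label{cylinder}
w''+\lambda F(w)=0\quad\text{on }[0,L].
\end{equation}
Let $\Phi(w(0),w'(0))=(w(L),-w'(L))$. This is a $C^1$ diffeomorphism of $\re^2$ which fixes $\oo=(0,0)$ and $\ee=(1,0)$. By Lemma \ref{positive}, the positive global solutions correspond bijectively to the points of $\Phi(\Gamma_1)\cap\Gamma_2$. The point $\ee$ corresponds to the constant $1$.

In the borderline case $\lambda=m(m-2)/4$. For $h=(m-1)\cot t$, equation (\ref{ODE}) is then the Yamabe equation of the round sphere. We have $\psi_1=\cos t$, and the solution with $\alpha=e^{\nu s}$ is
$$\beta_s(t)=(\cosh s-\sinh s\cos t)^{-\nu},\qquad s\in\re .$$
To each class we associate {\it model curves}, each with an angle:
\begin{itemize}
\item subcritical: $\mathcal S=(0,\infty)\times\{0\}$, with angle $0$;
\item obstructed: $\mathcal O=(0,1]\times\{0\}$, with angle $0$;
\item borderline: $\mathcal B_{T,\xi}=\{(\beta_s(T),\xi\beta_s'(T)):s\in\re\}$, where $0<T<\pi$ and $0<\xi\leq1$. Its angle is the argument of $(\cos T,\xi\sin T)$ in $(0,\pi)$.
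\end{itemize}
The curve $\mathcal B_{T,\xi}$ is regular and embedded, and both of its ends tend to $\oo$. It lies in a sector $|y|\leq C(T)\xi x$. By the tangent lines of a model curve at $\oo$ we mean the limits of the lines joining $\oo$ to points of the curve which tend to $\oo$.

\begin{lemma}\label{approx}
Let $L>0$, and let $\mathcal C$ be a model curve for the class determined by $m$ and $q$. There is a sequence of caps of codimension $m$, with curves $\Gamma^l$, whose angles converge to the angle of $\mathcal C$ and which has the following properties. Let $X_l\in\Gamma^l$ be initial data of solutions of (\ref{cylinder}) that are positive on $[0,L]$. Along any subsequence:
\begin{itemize}
\item[(i)] a further subsequence of $X_l$ converges to a point of $\mathcal C\cup\{\oo\}$;
\item[(ii)] if $X_l\to X\in\{\oo,\ee\}$ and $X_l\neq X$, the lines through $X$ and $X_l$ accumulate only at tangent lines of $\mathcal C$ at $X$;
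\item[(iii)] if $X_l\to X\notin\{\oo,\ee\}$ and $X_l'\neq X_l$ is another such sequence tending to $X$, the lines through $X_l$ and $X_l'$ converge to the tangent line of $\mathcal C$ at $X$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Subcritical case.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Take the cap $(m-1)\chi(lt)/t$ on $(0,1/l]$. Since $A$ is nondecreasing, (\ref{integral}) and its derivative in $\alpha$ show that $\Gamma^l(\alpha)\to(\alpha,0)$ in $C^1[0,R]$ for every $R$. They also show that the angles tend to $0$. So we only need to see that the parameters $\alpha_l$ of the points $X_l$ are bounded.

If not, pass to a subsequence with $\alpha_l\to\infty$. Continue the solutions with $h=0$ and rescale as in Section 3. We may assume that $l\varepsilon_l\to D\in[0,\infty]$. The rescaled solutions satisfy $|U_l'|\leq Cr$ on compact sets. They converge to the solution of (\ref{LE}) with $\frac{m-1}{r}$ replaced by $\frac{m-1}{r}\chi(Dr)$, which is read as $0$ if $D=\infty$. This limit takes negative values. For $D=0$ the reason is that $q<p_m$, and for $D>0$ it is decreasing and eventually concave. So the original solutions become negative at a time $O(\varepsilon_l)$, and they stay negative by Lemma \ref{positive}. This is a contradiction.

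{\it Closing a cap.} For the other two cases, suppose that $h$ is given on a neighborhood of $(0,T]$ and that $0<\xi\leq1$. Modify $h$ smoothly on $[T,T+\delta]$ so that it vanishes near $T+\delta$. Do this in such a way that, as $\delta\to0$, $\int_T^{T+\delta}|h|$ stays bounded and $\int_T^{T+\delta}h\to-\log\xi$. In the variables $(\phi,A\phi')$, the coefficients of the equation on $[T,T+\delta]$ are bounded independently of $\delta$. Hence the map
$$(\phi,\phi')(T)\longmapsto(\phi,\phi')(T+\delta)$$
converges in $C^1_{loc}$ to $(x,y)\mapsto(x,\xi y)$. It fixes $\oo$ and $\ee$. The vector $(\psi_1,A\psi_1')$ changes by $O(\delta)$ on this interval.

{\it Borderline case.} Apply this construction to $(m-1)\cot t$, with $\delta\to0$. Then $\Gamma^l$ is the image of $\mathcal B_{T,\xi}$ under maps which fix $\oo,\ee$ and converge to the identity in $C^1_{loc}$. All the claims follow.

{\it Obstructed case.} After rescaling, Lemma \ref{hyperbolic} applies to $h=(m-1)K\coth(Kt)$ and our $\lambda$ if $K$ is large. Given $l$, choose $T$ so that $\phi_\alpha(T)<1+1/(2l)$ for all $\alpha>1$. Then choose $\xi$ small, and then $\delta$ small. By Lemma \ref{hyperbolic} we can arrange that $\Gamma^l((0,1])$ is the graph over $(0,1]$ of a function with slope at most $1/l$ in absolute value, and that
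$$\Gamma^l((1,\infty))\subset\{(x,y):1<x<1+1/l,\ |y|\leq(x-1)/l\}.$$
Since $\psi_1>0$, the angles tend to $0$. Again all the claims follow.
\end{proof}

\subsection{Intersections of model curves}

We say that a pair of model curves $(\mathcal C_1,\mathcal C_2)$ is {\it regular} if $\Phi(\mathcal C_1)$ and $\mathcal C_2$ have no common tangent line at $\oo$ or at any common point. If their angles are $\vartheta_1,\vartheta_2$, the {\it total angle} of the pair is $\vartheta_1+\vartheta_2+I$. Here $I$ is the increase over $[0,L]$ of the angle of a solution of $\psi''+\omega^2\psi=0$ with initial angle $\vartheta_1$. This angle is increasing and gains $\pi$ in time $\pi/\omega$. So if
\begin{equation}\label{L}
J\pi<\omega L<(J+1)\pi
\end{equation}
for an integer $J\geq0$, then $I$ lies in a compact subinterval of $(J\pi,(J+1)\pi)$ which does not depend on $\vartheta_1$.

\begin{proposition}\label{model}
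For each $k\geq1$ there are $L>0$ and a regular pair $(\mathcal C_1,\mathcal C_2)$ of model curves for the classes of $M_1,M_2$, with $\mathcal C_1=\mathcal C_2$ if the classes agree, such that the total angle lies in $(k\pi,(k+1)\pi)$ and $\Phi(\mathcal C_1)\cap\mathcal C_2$ has exactly $N(k)$ points other than $\ee$.
\end{proposition}

\begin{proof}
We use the following theorem of K. Yagasaki \cite{Yagasaki} (see also \cite{BDL}): for every $q>1$, the minimal period of the non-constant positive periodic solutions of $w''-w+w^q=0$ is a strictly increasing function of the energy. So the half-period $\Pi$ of the corresponding solutions of (\ref{cylinder}) increases strictly from $\pi/\omega$ to $\infty$.

Given $J\geq0$, Sard's theorem provides $L$ satisfying (\ref{L}) such that $L/j$ is a regular value of $\Pi$ for $1\leq j\leq J$. The non-constant positive solutions of (\ref{cylinder}) with $w'(0)=w'(L)=0$ are those with $j\Pi=L$. There is exactly one of each type with $j\leq J$, and there are no others. We call them the {\it Neumann solutions}. The curves $\Phi(\mathcal S)$ and $\mathcal S$ are transverse at each of them, since $\Pi'\neq0$ there. They are transverse at $\ee$ since $\sin\omega L\neq0$, and at $\oo$ since the linearized equation there is $w''=\lambda w$.

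Moreover, by the inverse function theorem, the solutions of (\ref{cylinder}) near $1$ are $C^1$ functions of $y=(y_1,y_2)=(w'(0),-w'(L))$. With $\gamma=\cos\omega L$ they satisfy
\begin{equation}\label{ND}
\big(w(0)-1,\;w(L)-1\big)=\frac{(\gamma y_1+y_2,\;y_1+\gamma y_2)}{\omega\sin\omega L}+o(|y|).
\end{equation}

{\it Case 1: no borderline submanifold.} Take $J=k$. The pair is regular, and its total angle is $I$. The Neumann solutions give $2k$, $k$ or $\lfloor k/2\rfloor$ points, according to whether none, one or both of the curves is $\mathcal O$.

In Cases 2--4 we use $\mathcal B_{T,\xi}$ with $T\geq\pi/2$ and $\xi$ small. Note that
$$\beta_s(T)=\big(\sin T\cosh(s-s_0)\big)^{-\nu},\qquad\tanh s_0=\cos T .$$
We take $T$ so close to $\pi/2$ that $(\sin T)^{-\nu}$ is smaller than every boundary value of a Neumann solution which exceeds $1$. For $\xi=0$ the curve covers each point of $(0,1)\times\{0\}$ twice, with nonzero speed. If $T>\pi/2$ it also covers $\ee$ twice, at $s=0$ and at $s=2s_0<0$.

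The curve $\mathcal B_{T,\xi}$ lies in the sector $|y|\leq C\xi x$, and $\Phi(\mathcal S)$ is transverse to $\mathcal S$ at $\oo$. So for small $\xi$ there is no intersection in a fixed punctured neighborhood of $\oo$, and no common tangent line at $\oo$. Away from $\oo$ the parameters of the intersection points stay in a compact set. Thus for small $\xi$ every intersection is close, in parameters, to one for $\xi=0$. By the implicit function theorem each transverse intersection for $\xi=0$ gives exactly one, again transverse. If $T>\pi/2$, all intersections for $\xi=0$ are transverse, and the angle of $\mathcal B_{T,\xi}$ tends to $\pi$ as $\xi\to0$.

{\it Case 2: only $M_1$ is borderline.} Take $T>\pi/2$ and $J=k-1$. The total angle then lies in $(k\pi,(k+1)\pi)$ for small $\xi$. Suppose that $\mathcal C_2=\mathcal S$. Each of the $J$ Neumann solutions with $w(0)<1$ gives two points. The constant $1$ gives $\ee$ and one more point, with $s$ near $2s_0$. The total is $2J+1=2k-1$.

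If $\mathcal C_2=\mathcal O$ we keep only the points with $w(L)<1$. The Neumann solutions give $2\lfloor J/2\rfloor$ of them. The additional point has $y_1=\xi\beta_s'(T)>0$ and $y_2=0$. So by (\ref{ND}) it is kept exactly when $J$ is odd. The total is $J=k-1$. The case in which only $M_2$ is borderline is symmetric.

{\it Case 3: both are borderline and $k\geq3$ is odd.} Take $T>\pi/2$ and $J=k-2$, which gives the required total angle. The constant $1$ and each of the $\lfloor J/2\rfloor$ Neumann solutions with $w(0),w(L)<1$ give four points. Leaving out $\ee$, the total is $4\lfloor J/2\rfloor+3=2k-3$.

{\it Case 4: both are borderline and $k$ is even.} Take $T=\pi/2$ and $J=k-1$. Both angles equal $\pi/2$, so the total angle is as required. The Neumann solutions give $4\lfloor J/2\rfloor=2k-4$ transverse intersections.

It remains to study small values of the parameters $s=(s_1,s_2)$ of the two curves. In (\ref{ND}) we have
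$$w(0)=\cosh^{-\nu}s_1,\qquad w(L)=\cosh^{-\nu}s_2,\qquad y_i=-\xi\nu\tanh s_i\cosh^{-\nu}s_i .$$
This forces $|s|^2\leq C\xi|s|$. Put $s=2\xi x/(\omega\sin\omega L)$, so that $x$ is bounded. After division by a constant multiple of $\xi^2$, the equations converge in $C^1_{loc}$, as $\xi\to0$, to
$$x_1^2=\gamma x_1+x_2,\qquad x_2^2=x_1+\gamma x_2 .$$
If $x_1\neq x_2$, subtracting gives $x_1+x_2=\gamma-1$, and adding then gives $x_1^2+x_2^2=\gamma^2-1<0$. So the only real solutions are $(0,0)$ and $(1+\gamma,1+\gamma)$. Their Jacobians are $\gamma^2-1$ and $(2+\gamma)^2-1$, both nonzero. We obtain $\ee$ and one more transverse intersection, for a total of $2k-3$.

{\it Case 5: both are borderline and $k=1$.} Take $T=\pi/2$, $\xi=1$ and $L$ small. The total angle lies in $(\pi,2\pi)$. The points $(x,y)$ of $\mathcal B_{\pi/2,1}$ satisfy $0<x\leq1$ and $y^2=\nu^2x^2(1-x^{q-1})$. Hence
$$\tfrac12y^2+\lambda G(x)=-\tfrac\nu2x^2,\qquad|F(x)|\leq|y|/\nu .$$
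Let $w$ correspond to an intersection point. By conservation of energy $w(0)=w(L)$, and $w$ is bounded independently of $L$. So $w'$ vanishes somewhere, and $W=\max|w'|$ satisfies
$$W\leq\lambda L\max|F(w)|\leq\lambda L\,(1/\nu+CL)\,W .$$
For small $L$ this gives $W=0$, so $\ee$ is the only intersection.

At $\ee$ the tangent line of $\mathcal B_{\pi/2,1}$ is vertical, and transversality holds since $\sin\omega L\neq0$. At $\oo$ the tangent lines have slopes $\pm\nu$. For the linearized equation the slope $\zeta=w'/w$ satisfies $\zeta'=\lambda-\zeta^2$, and $\lambda\neq\nu^2$. So if $\zeta(0)=\pm\nu$ and $L$ is small, then $|\zeta(L)|\neq\nu$. The pair is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Take $L,\mathcal C_1,\mathcal C_2$ from Proposition \ref{model} and the caps of Lemma \ref{approx}, using identical caps if $m_1=m_2$. By Lemma \ref{conformal} the resulting functions $h$ come from metrics $\tilde g_l$ conformal to $g$. Their total angles, evaluated at the end of the middle interval, converge to that of the pair. So by (\ref{index}), $\lambda\in(\lambda_k(\tilde g_l),\lambda_{k+1}(\tilde g_l))$ for large $l$. Theorem \ref{existence} gives at least $N(k)$ non-constant solutions.

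Suppose that there are more for infinitely many $l$. We get $N(k)+1$ sequences of distinct points of $\Phi(\Gamma_1^l)\cap\Gamma_2^l$, all different from $\oo$ and $\ee$. By Lemma \ref{approx}(i) we may assume that each sequence converges, to $\oo$ or to a point of $\Phi(\mathcal C_1)\cap\mathcal C_2$. Then either one of them converges to $\oo$ or $\ee$, or two of them have the same limit. Since $\Phi$ is a $C^1$ diffeomorphism fixing $\oo$ and $\ee$, parts (ii) and (iii) of the lemma produce a common tangent line of $\Phi(\mathcal C_1)$ and $\mathcal C_2$. This contradicts regularity.
\end{proof}

\section{$f$-invariant solutions for large $\lambda$}

We return to a fixed metric and let $\lambda$ vary. Constants are independent of $\lambda$ and of the solution. We treat separately the failure of conditions (a) and (b).

\begin{lemma}\label{obstructed}
Let $M_1$ be obstructed. As $\lambda\to\infty$, the positive global solutions with $\phi(0)>1$ converge to $1$ on compact subsets of $(0,t^*)$, uniformly over all such solutions.
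\end{lemma}

\begin{proof}
Take $c$ from Lemma \ref{Psi}. Since $m\geq3$, we can fix $t_1\leq t^*/2$ with $h\geq1/t$ on $(0,t_1]$. The energy
$$e=\frac{\phi'^2}{2\lambda}+G(\phi)-G(1)\geq0$$
satisfies $e'=-h\phi'^2/\lambda$, so it is nonincreasing on $[0,t_1]$.

We claim that $\phi>c$ on $[0,t_1]$ if $\lambda>2C_1$. Suppose that $\phi$ decreases on $[0,\tau]$ to the value $c$, with $\tau\leq t_1$. Then $P(\tau)\geq0$, and Lemmas \ref{pohozaev} and \ref{Psi} give $\lambda\leq2C_1$. So $\phi>c$ on $[0,t_1]$ up to the first positive critical point. If this point lies in $(0,t_1]$, the value of $\phi$ there is in $(c,1)$. From then on $e<G(c)-G(1)$, so $\phi\neq c$. This proves the claim.

By the claim and Lemma \ref{sturm} there is $R$ such that, for large $\lambda$, the function $v=\phi-1$ has two zeros before $R/\sqrt\lambda$. Hence $e(R/\sqrt\lambda)\leq G(c)-G(1)$. For $u\geq c$ we have
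$$C^{-1}(u-1)^2\leq G(u)-G(1)\leq C(u-1)F(u).$$
In particular $|vv'|\leq C\sqrt\lambda\,e$ on $[0,t_1]$. The function $V=e+vv'/(4\lambda t)$ satisfies, on this interval,
$$V'=-\frac{hv'^2}{\lambda}+\frac1{4t}\Big(\frac{v'^2}{\lambda}-vF(\phi)\Big)-\frac{(th+1)vv'}{4\lambda t^2}\leq-\frac{e}{Ct}+\frac{Ce}{\sqrt\lambda\,t^2}.$$
After enlarging $R$ we get $e/2\leq V\leq2e$ and $V'\leq-\delta V/t$ on $[R/\sqrt\lambda,t_1]$, for some $\delta>0$. Therefore $e(t_1)\leq C\lambda^{-\delta/2}$. Since $|e'|\leq2|h|e$ on $(0,t^*)$, the lemma follows.
\end{proof}

\begin{lemma}\label{monotone}
Let $M_1$ be borderline. For large $\lambda$ there is no $\alpha>1$ such that $\phi_\alpha$ is positive and decreasing on $[0,t^*/2]$.
\end{lemma}

\begin{proof}
Suppose that $\phi=\phi_\alpha$ is such a solution, with $\lambda\geq1$ large, and put $\tau=t^*/2$. Then $\phi(\tau/4)\leq1/2$, since otherwise Lemma \ref{sturm} would give two zeros of $\phi-1$ in $(\tau/8,\tau/4)$. So $-F(\phi)\geq\phi(\tau)/C$ on $[\tau/4,\tau]$. For $t\in[\tau/2,3\tau/4]$ it follows that
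$$A(t)|\phi'(t)|=A(\tau)|\phi'(\tau)|-\lambda\int_t^\tau AF(\phi)\geq C^{-1}\big(|\phi'(\tau)|+\lambda\phi(\tau)\big).$$
Integrating, $|\phi'(\tau)|+\lambda\phi(\tau)\leq C\phi(\tau/2)$. Now use Lemma \ref{pohozaev} with $c=0$, for which $\Psi_0(\phi)=\phi^2$. The boundary term satisfies
$$-P(\tau)\leq C\big(\lambda\phi(\tau)^2+\phi(\tau)|\phi'(\tau)|\big)\leq C\phi(\tau/2)^2\leq C\int_0^\tau t^{m-1}\phi^2 .$$
Thus $\lambda\int_0^\tau t^{m-1}\phi^2\leq C\int_0^\tau t^{m-1}\phi^2$, which is impossible for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $\phi$ be a positive global solution of non-admissible type $(j,\sigma_1,\sigma_2)$.

Suppose that (a) fails, say at $M_1$. By Lemma \ref{obstructed}, $Q(\phi)\to q-1$ uniformly on compact subsets of $(0,t^*)$ as $\lambda\to\infty$. Sturm's comparison theorem applied to (\ref{liouville}) gives
$$j\geq(1-o(1))\,\frac{t^*}{\pi}\sqrt{\lambda(q-1)} .$$
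We also have the classical asymptotic formula $\mu_j\sim(\pi j/t^*)^2$, which follows from Dirichlet--Neumann bracketing and comparison with Bessel's equation near the endpoints. Hence $\lambda\leq(1+\epsilon)\lambda_j$ once $\lambda$ is large.

Suppose that (b) fails. A critical point of $\phi$ is a strict maximum if $\phi>1$ there, and a strict minimum if $\phi<1$. So $\phi-1$ has exactly one zero between consecutive critical points, endpoints included. If $j=1$, then $\phi$ decreases on the whole interval, starting from a borderline focal submanifold. If $j=2$, both focal submanifolds are borderline, and $\phi$ decreases from each of them to a unique interior minimum. In either case, after exchanging $M_1$ and $M_2$ if necessary, $M_1$ is borderline, $\phi(0)>1$ and $\phi$ decreases on $[0,t^*/2]$. By Lemma \ref{monotone}, $\lambda$ is bounded.
\end{proof}

\end{document}
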